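\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rk}{\operatorname{rk}_{\mathrm{psd}}}
\newcommand{\bi}{\mathbf{i}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A dichotomy for the convexification of\\ multi-period quadratic programs with indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which time-invariant linear systems $s_{i+1}=As_i+Bx_i$ give tractable multi-period quadratic programs with a fixed charge on each nonzero input. The answer is a rank test. If $\operatorname{rank}[B,\,A^2B,\,A^3B]=\operatorname{rank}B$, the problem is a shortest path problem, and the convex hull of its epigraph has an exact description with $\mathcal O(n^3)$ second-order cones. This class contains the fully actuated and the tridiagonal problems, as well as new ones. For every other fixed pair $(A,B)$, the problem is NP-hard, and for suitable weights every semidefinite description of the hull has size $2^{\Omega(n^{1/13})}$. We then show that the obstruction persists with constant weights: the hull for the double integrator, that is, for $\ell_0$ trend filtering of equally spaced data, has no semidefinite description of polynomial size. The bounds on formulations are unconditional.
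\end{abstract}

\section{Introduction}

Fix rational matrices $A\in\R^{d\times d}$ and $B\in\R^{d\times m}$ with $\operatorname{rank}B=m\ge1$. Given a horizon $n$, weights $P_i\succ0$, vectors $r_i,f_i,b_i$ and fixed charges $c_i$, consider
\begin{subequations}\label{eq:P}
\begin{align}
\min_{s,x,z}\ &\sum_{i=1}^{n+1}(s_i-r_i)^\top P_i(s_i-r_i)+\sum_{i=1}^n f_i^\top x_i+\sum_{i=1}^nc_iz_i\\
\text{s.t. }\ &s_1=b_0,\qquad s_{i+1}=As_i+Bx_i+b_i,&&i\in[n]\\
&x_i(1-z_i)=0,\qquad x_i\in\R^m,\quad z_i\in\{0,1\},&&i\in[n].
\end{align}
\end{subequations}
Lee, G\'omez and Atamt\"urk \cite{LGA} treated the fully actuated case $B=I$ with nonsingular, possibly time-varying, dynamics. They gave a shortest path algorithm and a conic description of the convex hull with $\mathcal O(n^2)$ cones. In their setting an active input can move the state anywhere, so it erases the past. Most control systems have fewer inputs than states: a force changes the velocity of a vehicle, but not its position. It is therefore natural to ask for which systems an efficient algorithm and a compact convexification exist.

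\paragraph{Contributions and outline}
We answer this question for every pair $(A,B)$. The dividing line is the condition
\begin{equation}\label{eq:rank}
\operatorname{rank}\,[\,B,\ A^2B,\ A^3B\,]=m.
\end{equation}
If \eqref{eq:rank} holds, then \eqref{eq:P} is solvable in polynomial time, and its hull is described exactly by $\mathcal O(n^3)$ cones of dimension $m+2$ (Theorem~\ref{thm:easy}). If \eqref{eq:rank} fails, then \eqref{eq:P} is NP-hard for that fixed system, and there are weights for which the hull needs semidefinite formulations of size $2^{\Omega(n^{1/13})}$ (Theorem~\ref{thm:hard}). For nonsingular $A$, condition \eqref{eq:rank} says that the system is fully actuated on its reachable subspace. So the actuation assumption of \cite{LGA} cannot be weakened for any such system.

Theorem~\ref{thm:hard} uses weights that vary with the period, as \eqref{eq:P} allows. Theorem~\ref{thm:trend} removes this freedom for the simplest underactuated system. It shows that the hull of the double integrator with unit weights on the positions has no semidefinite formulation of polynomial size.

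In \S\ref{sec:prelim} we collect the tools for lower bounds. The two sides of the dichotomy are proved in \S\ref{sec:easy} and \S\ref{sec:hard}. The double integrator is studied in \S\ref{sec:trend}, and \S\ref{sec:concl} concludes.

\paragraph{Related work}
Compact hulls are known for tridiagonal cost matrices \cite{Liu} and for their inverses \cite{LGA}. Wei et al.\ \cite{Wei} reduce the description of such hulls to the inverses of principal submatrices. G\'omez, Han and Lozano \cite{GHL} and Choi et al.\ \cite{Choi} organize these inverses in decision diagrams, and obtain exact hulls for low-rank, tree and inverse-tree structures. Our positive result uses their Gram--Schmidt viewpoint. What is new in it is the class of systems, which turns out to be the largest possible.

For banded and other sparse matrices there are approximate hulls \cite{GHL,Choi}, exact algorithms under a margin condition \cite{Bhathena}, and hulls that are exact with high probability \cite{FG}. The problem is known to be NP-hard at bandwidth two; see the discussion in \cite{FG}. That result concerns a class of matrices. We are not aware of an earlier classification of individual systems.

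The double integrator gives the change-in-slope problem of Fearnhead, Maidstone and Letchford \cite{CPOP}, who solve it by a pruned dynamic program and remark that no polynomial algorithm is known. Our lower bounds on formulations rest on the work of Lee, Raghavendra and Steurer \cite{LRS}. The idea of expanding a semidefinite lift at a generic point, used in \S\ref{sec:trend}, comes from Scheiderer \cite{Sch}.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$ for sets of periods. Let $V=\operatorname{range}B$, and let $\mathcal R=V+AV+\dots+A^{d-1}V$ be the reachable subspace. A \emph{trajectory} is a sequence with $s_{k+1}-As_k\in V$. Any two points of $\mathcal R$ are joined by a trajectory with $d$ steps. For $S\subseteq[n]$, $e_S$ is its incidence vector, and $\mathcal X_S$ is the space of input sequences that vanish outside $S$. The matrix $\hat Q_S^{-1}$ is the inverse of the principal submatrix of $Q$ on $S$, padded with zeros.

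\section{Preliminaries}\label{sec:prelim}

Eliminating the states turns the objective of \eqref{eq:P} into $x^\top Qx+a^\top x+c^\top z$ plus a constant. Here
\[
x^\top Qx=\sum_{i=2}^{n+1}s_i^\top P_is_i,\qquad\text{where } s_1=0,\quad s_{i+1}=As_i+Bx_i,
\]
so $Q\succ0$. The set to be convexified is
\[
X_Q=\{(x,z,\tau)\in\R^{mn}\times\{0,1\}^n\times\R:\ \tau\ge x^\top Qx,\ \ x_i(1-z_i)=0,\ i\in[n]\}.
\]
It is a finite union of closed convex sets with the same recession cone, so $\conv X_Q$ is closed \cite[Cor.~9.8.1]{Rock}. An affine function of $(x,z,\tau)$ is \emph{valid} if it is nonnegative on $X_Q$.

Every integer $k\ge2$ is a sum of twos and threes. Hence \eqref{eq:rank} is equivalent to
\begin{equation}\label{eq:reset}
A^2\mathcal R\subseteq V.
\end{equation}
If $A$ is nonsingular, then $A^2\mathcal R=\mathcal R$, and \eqref{eq:reset} means $\mathcal R=V$.

\begin{definition}
A \emph{lift of size $N$} of a convex set represents it as an affine image of an affine section of the cone of $N\times N$ positive semidefinite matrices. The \emph{psd rank} $\rk M$ of a nonnegative matrix is the least $N$ such that $M_{uv}=\langle X_u,Y_v\rangle$ for positive semidefinite $N\times N$ matrices $X_u,Y_v$. \hfill$\blacksquare$
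\end{definition}

Linear and second-order cone formulations give lifts of comparable size. The next statement is the usual factorization argument \cite{GPT}.

\begin{proposition}\label{prop:fact}
Suppose that $\conv X_Q$ has a lift of size $N$. Then there are positive semidefinite matrices $X(p)$ and $Y(F)$ of order at most $N+1$ such that $F(p)=\langle X(p),Y(F)\rangle$ for all $p\in X_Q$ and all valid $F$. The map $X$ is semialgebraic, and $Y(F)$ stays bounded when the coefficients of $F$ do.
\end{proposition}
\begin{proof}
After passing to a face of the cone, the section contains a positive definite matrix $X_0$. By conic duality, each valid $F$ equals $\langle X,Y\rangle+\gamma$ on the section, with $Y\succeq0$ and $\gamma\ge0$. Evaluating at $X_0$ bounds $Y$ and $\gamma$. Let $Y(F)=Y\oplus\gamma$ and $X(p)=X\oplus1$, where $X$ is the preimage of $p$ of least Frobenius norm.
\end{proof}

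For $q:\{0,1\}^k\to\R_+$, let $\deg_{\rm sos}q$ be the least $D$ such that $q$ is a sum of squares of polynomials of degree at most $D/2$ on the cube. For $K\ge k$, let $M_K^q$ be the matrix with rows indexed by $1\le i_1<\dots<i_k\le K$, columns indexed by $b\in\{0,1\}^K$, and entries $q(b_{i_1},\dots,b_{i_k})$. We use four known facts.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite{FGPRT} A limit of matrices of fixed dimensions and psd rank at most $N$ has psd rank at most $N$.
\item[(b)] \cite{LRS} The vertex--facet slack matrix of the correlation polytope $\conv\{uu^\top:u\in\{0,1\}^p\}$ has psd rank $2^{\Omega(p^{2/13})}$.
\item[(c)] \cite{LRS} If $\deg_{\rm sos}q=D+2$, then $\rk M_K^q\ge C_q(K/\log K)^{D/4}$ for all $K\ge2k$, where $C_q>0$.
\item[(d)] \cite{Gri,LRS} For odd $k$, let $q_k(u)=(u_1+\dots+u_k-k/2)^2-1/4$. Then $\deg_{\rm sos}q_k\to\infty$ as $k\to\infty$.
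\end{enumerate}
\end{proposition}

\section{Convexification}\label{sec:easy}

In this section \eqref{eq:rank} holds. An active period need not erase the past, but an idle period followed by an active one does. We therefore split a support into runs.

\begin{definition}
An \emph{episode} is a triple $(i,j,k)$ with $1\le i\le j<k\le n+1$ and either $k\ge j+2$ or $k=n+1$. It is an episode \emph{of} $S\subseteq[n]$ if $[i,j]$ is a maximal run of consecutive elements of $S$ and $k$ is the next element of $S\cup\{n+1\}$. \hfill$\blacksquare$
\end{definition}

For an episode $(l,j,k)$, put $T=([l,j]\cup\{k\})\cap[n]$. Let $\mathcal N_{ljk}$ be the orthogonal complement of $\mathcal X_{T\setminus\{l\}}$ in $\mathcal X_T$ for the inner product $x^\top Qx'$. It has dimension $m$. Let the columns of $\Phi_{ljk}$ be a $Q$-orthonormal basis of it. Then
\[
\Lambda_{ljk}:=\Phi_{ljk}\Phi_{ljk}^\top=\hat Q_T^{-1}-\hat Q_{T\setminus\{l\}}^{-1}.
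\]

\begin{proposition}\label{prop:orth}
For every $S$, the space $\mathcal X_S$ is the $Q$-orthogonal sum of the spaces $\mathcal N_{ljk}$, where $(i,j,k)$ ranges over the episodes of $S$ and $l\in[i,j]$.
\end{proposition}
\begin{proof}
It suffices to show that each $x\in\mathcal N_{ljk}$ is $Q$-orthogonal to $\mathcal X_{S\cap[l+1,n]}$; a dimension count then finishes the proof. Orthogonality to $\mathcal X_{T\setminus\{l\}}$ holds by definition. This covers everything if $k=n+1$.

Let $k\le n$. Since $x_{k-1}=0$, condition \eqref{eq:reset} gives $As_k=A^2s_{k-1}\in V$. So some value of $x_k$ makes $s_{k+1}$ and all later states zero, and leaves the earlier states unchanged. As $x$ minimizes $x^\top Qx$ over $x+\mathcal X_{T\setminus\{l\}}$, it uses this value. An input supported after period $k$ has zero states up to time $k+1$. It is therefore $Q$-orthogonal to $x$.
\end{proof}

Let $\mathcal G$ be the acyclic multigraph on $\{0,\dots,n+1\}$ with an arc from $0$ to every other node, and an arc from $i$ to $k$ for each episode $(i,j,k)$. Its paths from $0$ to $n+1$ correspond one-to-one to the supports $S$. Consider the system
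\begin{subequations}\label{eq:hull}
\begin{align}
&w\ge0\text{ is a unit flow from $0$ to $n+1$ in }\mathcal G,\\
&\pi_{ljk}=\sum_{i\le l}w_{ijk},\qquad z_l=\sum_{j,k}\pi_{ljk},\\
&x=\sum_{l,j,k}\Phi_{ljk}h_{ljk},\qquad \tau\ge\sum_{l,j,k}\tau_{ljk},\qquad \|h_{ljk}\|^2\le\tau_{ljk}\pi_{ljk},\quad\tau_{ljk}\ge0,
\end{align}
\end{subequations}
where $(l,j,k)$ ranges over all episodes and $h_{ljk}\in\R^m$.

\begin{thm}\label{thm:easy}
If \eqref{eq:rank} holds, then $\conv X_Q$ is the projection of \eqref{eq:hull} onto $(x,z,\tau)$. Moreover, \eqref{eq:P} is solved in polynomial time by a shortest path computation in $\mathcal G$.
\end{thm}
\begin{proof}
The projection is convex. It contains $X_Q$: take the path of the support and expand $x$ by Proposition~\ref{prop:orth}.

Conversely, take a solution of \eqref{eq:hull}, and decompose $w$ into paths with weights $\lambda_S>0$. Let $x^S=\sum\Phi_{ljk}h_{ljk}/\pi_{ljk}$, summed over the triples that Proposition~\ref{prop:orth} assigns to $S$. The paths using a given triple have total weight $\pi_{ljk}$, and $h_{ljk}=0$ if this weight is zero. Hence $x=\sum\lambda_Sx^S$ and $z=\sum\lambda_Se_S$. By orthogonality,
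\[
\sum_S\lambda_S\,(x^S)^\top Qx^S=\sum_{\pi_{ljk}>0}\frac{\|h_{ljk}\|^2}{\pi_{ljk}}\le\tau .
\]
So $(x,z,\tau)\in\conv X_Q$.

The best objective value on a support $S$ is $c^\top e_S-\frac14a^\top\hat Q_S^{-1}a$. By Proposition~\ref{prop:orth}, this is the length of the path of $S$ when arc $(i,j,k)$ has length $\sum_{l=i}^j(c_l-\frac14a^\top\Lambda_{ljk}a)$ and the arcs leaving $0$ have length zero. These rational numbers are computable in polynomial time.
\end{proof}

\begin{example}
If $AV\subseteq V$, then $Q$ is of the type studied in \cite{LGA} when $A$ is nonsingular. If $A^2B=0$, then $Q$ is block tridiagonal; for $m=1$ this is the setting of \cite{Liu}. Both satisfy \eqref{eq:rank}. So does the system
\[
s_{i+1}=\big(s_i^{(1)}+x_i^{(1)},\ x_i^{(2)},\ s_i^{(2)}\big),
\]
which is of neither type. Its weights $P_i$ may couple the three coordinates arbitrarily. If instead $x_i^{(1)}=x_i^{(2)}$ is a single input, then \eqref{eq:rank} fails. \hfill$\blacksquare$
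\end{example}

\section{Hardness}\label{sec:hard}

In this section \eqref{eq:rank} fails. We show that the system can store a number outside $V$, where no single input can overwrite it, and that a binary decision can add to this number.

\subsection{A memory cell}

\begin{proposition}\label{prop:cell}
Let $L=2d+4$. There are rational trajectories $\mu_0,\dots,\mu_L$ and $\nu_0,\dots,\nu_L$, and rational linear forms $g_0,\dots,g_L$ that vanish on $V$, such that $g_L=g_0$ and
\begin{align*}
&\mu_1=A\mu_0, &&\mu_L=\mu_0, &&g_k(\mu_k)=1\quad(0\le k\le L),\\
&\nu_0=0, &&\nu_L=\mu_0, &&g_k(\nu_k)=1\quad(2\le k\le L).
\end{align*}
\end{proposition}
\begin{proof}
Since $A^2\mathcal R\not\subseteq V$, there is $v\in V$ with $Av\notin V$; otherwise $\mathcal R=V$ and \eqref{eq:reset} would hold. Step $k$ is the step from time $k$ to time $k+1$.

\emph{Construction of $\mu$.} Consider the linear space of $L$-periodic trajectories in $\mathcal R$ whose input is zero at the steps divisible by $L$. We claim that for each $k\in[0,L-1]$ some member has $\mu_k\notin V$. It suffices to find such a trajectory that is nonzero only within fewer than $L$ consecutive times, and then to sum its shifts by multiples of $L$.

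For $k\in\{0,1,2\}$, choose $u\in\mathcal R$ with $A^ku\notin V$; for $k=0$ and $k=1$ take $Av$ and $v$. Go from $0$ to $u$ in $d$ steps, arriving at time $0$. Apply the zero input, and return to $0$ in $d$ steps. For $3\le k\le L-1$, go from $0$ to $v$ in step $k-2$. The state at time $k$ then lies in $Av+V$. Return to $0$ using the first $d$ consecutive steps that avoid step $L$. In both cases the trajectory is nonzero within at most $2d$ consecutive times.

A rational affine space is not covered by finitely many proper affine subspaces. So one rational member has $\mu_k\notin V$ for all $k$.

\emph{Construction of $\nu$.} Consider the affine space of trajectories with $\nu_0=0$, $\nu_1=v$ and $\nu_L=\mu_0$. All members have $\nu_2\notin V$. One member agrees with $\mu$ from time $d+1$ on, and so has $\nu_k\notin V$ for $k\ge d+1$. For $3\le k\le d$ we may add a trajectory that leaves $0$ for $v$ in step $k-2$ and returns in $d$ steps. This changes $\nu_k$ modulo $V$. Hence some rational member has $\nu_k\notin V$ for all $k\ge2$.

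Let $k^*\in[2,L]$ be the first index with $\nu_{k^*}\in\theta\mu_{k^*}+V$ for some $\theta$. Then $\theta\ne0$. Replace $\nu_k$ by $\nu_k/\theta$ for $k<k^*$, and by $\mu_k$ for $k\ge k^*$. The result is still a trajectory. For each $k\ge2$, the vectors $\mu_k$ and $\nu_k$ are now either equal or linearly independent modulo $V$. So the forms $g_k$ exist.
\end{proof}

Define linear forms
\[
\ell_k(s)=g_{k+1}(As)-g_k(s)\quad(0\le k<L),\qquad \ell'(s)=\ell_1(As).
\]
Because $g_{k+1}$ vanishes on $V$, every trajectory satisfies
\begin{equation}\label{eq:incr}
g_{k+1}(s_{k+1})-g_k(s_k)=\ell_k(s_k).
\end{equation}
Thus $g_k(s_k)$ is the stored number, and its increment is a function of a single state. On the trajectory $s=t\mu+t'\nu$ we have
\begin{equation}\label{eq:write}
\ell'(s_0)=0,\qquad \ell_1(s_1)=t',\qquad \ell_k(s_k)=0\quad(k\ne1),\qquad s_L=(t+t')\mu_0 .
\end{equation}
If $t'=0$, its input in step $0$ is zero.

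\subsection{Reduction from subset sum}

Let $\alpha_0,\dots,\alpha_J$ be integers and $M=\sum_j|\alpha_j|$. Chain $J$ cells, so that $n=JL$. Write the states as $s_{j,k}$, with $s_{1,0}=0$ and $s_{j,L}=s_{j+1,0}$. Let $y_j$ be the indicator of step $0$ of cell $j$. All other indicators have no charge. For $\omega\ge1$, use the objective
\begin{multline}\label{eq:obj}
\sum_{j=1}^J\Big[(\ell_1(s_{j,1})-\alpha_j)^2+\alpha_j^2y_j\Big]+(g_0(s_{J,L})-\alpha_0)^2\\
+\omega\sum_{j=1}^J\Big[\ell'(s_{j,0})^2+\sum_{k\ne1}\ell_k(s_{j,k})^2\Big]+\frac1\omega\sum_{i=1}^{n+1}\|s_i\|^2 .
\end{multline}
Each quadratic term involves one state. Completing squares puts \eqref{eq:obj} in the form \eqref{eq:P}, up to a constant, with weights $P_i\succ0$ that do not depend on $\alpha$. Let $\varphi_\omega(y)$ be the minimum of \eqref{eq:obj} for fixed $y$, and let
\[
\varphi(y)=\sum_{j=1}^J\alpha_j^2+\frac{\big(\sum_j\alpha_jy_j-\alpha_0\big)^2}{1+\sum_jy_j}.
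\]

\begin{proposition}\label{prop:approx}
For all $y\in\{0,1\}^J$, $|\varphi_\omega(y)-\varphi(y)|\le CnM^2/\omega$, where $C$ depends only on $(A,B)$.
\end{proposition}
\begin{proof}
For $t\in\R^J$ with $t_j=0$ whenever $y_j=0$, put $\rho(t)=(t_1-\alpha_1,\dots,t_J-\alpha_J,\sum_jt_j-\alpha_0)$. The minimum of $\|\rho(t)\|^2+\sum_j\alpha_j^2y_j$ is $\varphi(y)$. It is attained by subtracting $(\sum_j\alpha_jy_j-\alpha_0)/(1+\sum_jy_j)$ from each $\alpha_j$ with $y_j=1$. This minimizer has $\sum_j|t_j|\le2M$.

For the upper bound, take this minimizer and set $s_{j,k}=(\sum_{l<j}t_l)\mu_k+t_j\nu_k$. By \eqref{eq:write}, this is feasible and all terms with weight $\omega$ vanish. The states have norm $\mathcal O(M)$, which gives the bound.

For the lower bound, take any feasible trajectory. Let $\tilde\rho$ collect the $J+1$ residuals squared in the first line of \eqref{eq:obj}. Let $h$ collect the residuals with weight $\omega$. Put $t_j=y_j\ell_1(s_{j,1})$. If $y_j=0$, then $\ell_1(s_{j,1})=\ell'(s_{j,0})$ is an entry of $h$. By \eqref{eq:incr}, $g_0(s_{J,L})-\sum_jt_j$ is a sum of at most $n$ distinct entries of $h$. Hence $\|\tilde\rho-\rho(t)\|^2\le(n+1)\|h\|^2$. The triangle and Cauchy--Schwarz inequalities give
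\[
\|\rho(t)\|^2\le\Big(1+\frac{n+1}{\omega}\Big)\big(\|\tilde\rho\|^2+\omega\|h\|^2\big).
\]
Since $\min_t\|\rho(t)\|^2\le M^2$, the lower bound follows.
\end{proof}

\begin{thm}\label{thm:hard}
Fix any pair $(A,B)$ for which \eqref{eq:rank} fails.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:P} is NP-hard.
\item[(b)] For every multiple $n$ of $2d+4$, there are rational weights $P_i\succ0$ such that every lift of $\conv X_Q$ has size $2^{\Omega(n^{1/13})}$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The minimum of $\varphi$ is $\sum_{j\ge1}\alpha_j^2$ if $\sum_j\alpha_jy_j=\alpha_0$ has a binary solution. Otherwise it is larger by at least $1/(J+1)$. An integer $\omega>3C(J+1)nM^2$ has polynomial bit length and separates the two cases.

(b) We first encode the correlation polytope, in the spirit of \cite{PV}. Take binary variables $u_1,\dots,u_p$. For each pair $i<j$ take four more binary variables, subject to
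\[
u^{11}+u^{10}=u_i,\qquad u^{11}+u^{01}=u_j,\qquad u^{11}+u^{10}+u^{01}+u^{00}=1 .
\]
These force $u^{11}=u_iu_j$. Every residual has absolute value at most $3$. So adding the equations with distinct powers of $10$ as multipliers gives one equivalent equation $\sum_j\alpha_jy_j=\alpha_0$. After padding with zero coefficients, it has $J=n/L$ variables, where $p=\Omega(\sqrt J)$. Each facet of the correlation polytope becomes an affine function $G(y)$ that is nonnegative on the solution set $\mathcal Y$.

For each facet choose $\lambda>0$ such that $\lambda(\varphi(y)-\sum_{j\ge1}\alpha_j^2)+G(y)\ge0$ on the whole cube. The objective \eqref{eq:obj}, with $x^\top Qx$ replaced by $\tau$, is an affine function $\Psi_\omega$ of $(x,z,\tau)$. By Proposition~\ref{prop:approx},
\[
F_G=\lambda\Big(\Psi_\omega-\sum_{j\ge1}\alpha_j^2+CnM^2/\omega\Big)+G(y)
\]
is valid. For $y\in\mathcal Y$, let $p_y\in X_Q$ attain $\varphi_\omega(y)$. Then $F_G(p_y)\to G(y)$ as $\omega\to\infty$.

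Suppose there is a lift of size at most $N$ for every integer $\omega$. By Propositions~\ref{prop:fact} and \ref{prop:known}(a), the matrix $(G(y))$ has psd rank at most $N+1$. It is the slack matrix of the correlation polytope. Proposition~\ref{prop:known}(b) gives $N\ge2^{\Omega(n^{1/13})}$.
\end{proof}

\section{Case study: the double integrator with constant weights}\label{sec:trend}

Let $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)$, and give every position weight one and every velocity weight zero. The position at time $t$ is $\sum_l x_l(t-l)_+$. It is a continuous piecewise linear function, and $z_l$ indicates a knot at $l$. The cost matrix is the positive definite matrix
\begin{equation}\label{eq:Qn}
(Q_n)_{ll'}=\sum_{t=1}^{n+1}(t-l)_+(t-l')_+,\qquad l,l'\in[n].
\end{equation}
Optimizing over $X_{Q_n}$ includes least-squares fitting of equally spaced data with a charge for each change in slope.

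The weights can no longer enforce constraints as in \eqref{eq:obj}. Instead, we build a single objective for which very many supports are optimal, and perturb it. Its second-order optimal values will contain the matrix in Proposition~\ref{prop:known}(c).

\subsection{Eliminating the continuous variables}

The perturbations change the optimal $x$. So the optimal values do not directly form a slack matrix, whose rows must be fixed points of $X_Q$. At generic points this difficulty costs only a factor $n+1$. For $x\in\mathcal X_S$, write $p_S(x)=(x,e_S,x^\top Qx)$.

\begin{proposition}\label{prop:local}
Let $m=1$, and suppose that $\conv X_Q$ has a lift of size $N$. There are dense open sets $O_S\subseteq\mathcal X_S$ with the following property. Let $x^S\in O_S$ for $S$ in a family of supports, and let $Y^b\in\R^n$ for $b$ in a finite set. Suppose that for all small $\theta>0$ there are valid functions $F_{b,\theta}$, with coefficients bounded as $\theta\to0$, such that
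\[
F_{b,\theta}\big(p_S(x^S+\theta\hat Q_S^{-1}Y^b)\big)=\theta^2\phi(S,b).
\]
Then $\rk\phi\le(N+1)(n+1)$.
\end{proposition}
\begin{proof}
Use Proposition~\ref{prop:fact}. The map $G_S(x)=X(p_S(x))^{1/2}$ is semialgebraic, so it is differentiable on a dense open set $O_S$. Let $Z_{b,\theta}=Y(F_{b,\theta})^{1/2}$, which is bounded. Let $G_{S,l}$ be the derivative of $G_S$ at $x^S$ along column $l$ of $\hat Q_S^{-1}$. Then
\[
\phi(S,b)=\Big\|\Big(\theta^{-1}G_S(x^S)+\sum_{l=1}^nY_l^b\,G_{S,l}+o(1)\Big)Z_{b,\theta}\Big\|_F^2 .
\]
So $\phi(S,b)$ is the limit of $\|U_SW_b\|_F^2=\langle U_S^\top U_S,W_bW_b^\top\rangle$. Here $U_S$ is the block row $[\theta^{-1}G_S(x^S),G_{S,1},\dots,G_{S,n}]$, and $W_b$ is the block column with blocks $Z_{b,\theta},Y_1^bZ_{b,\theta},\dots,Y_n^bZ_{b,\theta}$. Apply Proposition~\ref{prop:known}(a).
\end{proof}

\subsection{An objective with many optimal supports}

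Fix an odd $k\ge3$ and let $K\to\infty$. Constants in $\mathcal O(\cdot)$ depend only on $k$. Put
\[
\eta=K^{-7},\qquad\varepsilon=K\eta,\qquad n=4k/\eta+1 .
\]
Rescale time so that the periods are $\kappa=-\eta,0,\eta,\dots,4k-\eta$. Identify $x$ with the function $f(t)=\sum_\kappa x_\kappa(t-\kappa)_+$ on the grid $\eta\Z\cap[0,4k]$. Use the inner product $\langle f,f'\rangle=\eta\sum_tf(t)f'(t)$. Scaling $Q_n$ does not affect the size of lifts, so we work with $x^\top Qx=\|f\|^2$.

Call $-\eta,0,4,\dots,4k-4$ the \emph{fixed knots}. They span the continuous functions that are affine on each interval $I_g=[4g-4,4g]$, $g\in[k]$. Each integer $j$ inside some $I_g$ has a \emph{window} of knots $j+i\eta$, $i\in[K]$. For $\bi=(i_1,\dots,i_k)\in[K]^k$, let $S(\bi)$ consist of the fixed knots and the knots
\[
j+i_g\eta,\qquad j\in\{4g-3,\,4g-2,\,4g-1\},\quad g\in[k].
\]

\begin{proposition}\label{prop:ties}
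Let $K$ be large, and let $O_S\subseteq\mathcal X_S$ be dense open sets. There are points $x^{\bi}\in O_{S(\bi)}$ and a function $F_0=\tau+a^\top x+c^\top z+c'$, with $c_\kappa=0$ at the fixed knots, such that:
\begin{enumerate}
\item[(i)] $F_0(p_{S(\bi)}(x))=(x-x^{\bi})^\top Q(x-x^{\bi})$ for all $x\in\mathcal X_{S(\bi)}$;
\item[(ii)] $F_0$ has a positive minimum on every other support that contains the fixed knots;
\item[(iii)] for a window knot $\kappa\in S(\bi)$, the coefficient $x^{\bi}_\kappa$ depends only on $\kappa$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}. Its idea is that three knots with slope changes $1,4,1$ can slide together without affecting the rest of the fit, to first order.

\subsection{The lower bound}

\begin{thm}\label{thm:trend}
For the matrix \eqref{eq:Qn}, every lift of $\conv X_{Q_n}$ has size $n^{\omega(1)}$.
\end{thm}
\begin{proof}
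Sums of squares of bounded degree on the cube form a closed cone. So we can fix $\gamma>0$, depending on $k$, with $\deg_{\rm sos}(q_k+2\gamma)\ge\deg_{\rm sos}q_k$. Take a lift of size $N$, the sets $O_S$ of Proposition~\ref{prop:local}, and the function $F_0$ of Proposition~\ref{prop:ties}. Write $x^0_\kappa$ for the coefficient in (iii).

\emph{Choice of directions.} Let $H$ be the Gram matrix in $L^2[0,4k]$ of the hat functions at $0,1,\dots,4k$. It is tridiagonal and irreducible, with interior rows $(1,4,1)/6$. Its inverse is therefore factorizable \cite{Meurant}: $(H^{-1})_{ll'}=p_lp'_{l'}$ for $l\le l'$. Both $p$ and $p'$ satisfy $p_{j-1}+4p_j+p_{j+1}=0$ at interior indices. They are not proportional on two consecutive indices, since otherwise $H^{-1}$ would have rank one.

Let $D$ be the second difference operator, so that $(Dp)_j=-6p_j$ and $(Dp')_j=-6p'_j$. For each $g$ we can thus choose a vector $w^g$, supported on $\{4g-3,4g-2,4g-1\}$, with $(w^g)^\top Dp=1$ and $(w^g)^\top Dp'=-1$. Put
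\[
\Gamma_{gg'}=(w^g)^\top DH^{-1}D^\top w^{g'} .
\]
The vector $D^\top w^g$ is supported in $I_g$. Factorizability therefore gives $\Gamma_{gg'}=-1$ for $g\ne g'$.

\emph{The perturbation.} For $b\in\{0,1\}^K$, let $Y^b_{j+i\eta}=b_iw^g_j$ on the windows in $I_g$, and let $Y^b_\kappa=0$ elsewhere. Define
\[
F_{b,\theta}=F_0-2\theta\sum_\kappa Y^b_\kappa(x_\kappa-x^0_\kappa z_\kappa)+\theta^2\Big(\frac{k^2-1}4+\gamma+\sum_{g,i}(\Gamma_{gg}+1-k)\,b_i\,z_{4g-2+i\eta}\Big).
\]
On $S=S(\bi)$, property (i) shows that the minimum is attained at $x^{\bi}+\theta\hat Q_S^{-1}Y^b$. Write its value as $\theta^2\phi(\bi,b)$.

The number $(Y^b)^\top\hat Q_S^{-1}Y^b$ is the squared norm of the functional $f\mapsto\sum_\kappa Y^b_\kappa x_\kappa$ on $\mathcal X_S$. Compute it in the basis of hat functions with knots in $S$. The Gram matrix is $H+\mathcal O(\varepsilon)$. The slope changes at the window knots are given by rows of $D+\mathcal O(\varepsilon)$. Hence
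\begin{equation}\label{eq:phi}
\phi(\bi,b)=q_k(b_{i_1},\dots,b_{i_k})+\gamma+\sum_{g,g'}\epsilon_{gg'}(\bi)\,b_{i_g}b_{i_{g'}},\qquad\epsilon_{gg'}(\bi)=\mathcal O(\varepsilon).
\end{equation}
For large $K$ we have $\sum|\epsilon_{gg'}|\le\gamma$, and so $\phi\ge0$. By (ii) and continuity, $F_{b,\theta}$ is positive on the other supports containing the fixed knots when $\theta$ is small. Adding a fixed knot to a support has no cost. Thus $F_{b,\theta}$ is valid, and Proposition~\ref{prop:local} gives $\rk\phi\le(N+1)(n+1)$.

\emph{Conclusion.} By \eqref{eq:phi}, each row of $q_k+2\gamma-\phi$ is a nonnegative combination of the functions $1$, $b_ib_{i'}$ and $1-b_ib_{i'}$. This matrix therefore has psd rank at most $2K^2+1$. Psd rank is subadditive, so restricting to increasing tuples $\bi$ gives
\[
\rk M_K^{q_k+2\gamma}\le(N+1)(n+1)+2K^2+1,\qquad n=4kK^7+1 .
\]
By Proposition~\ref{prop:known}(c) and (d), for every exponent $e$ there is a $k$ such that $N\ge n^e$ for all large $K$. Finally, the hull for horizon $n-1$ is the face $z_1=0$ of the hull for horizon $n$. The least size of a lift is thus nondecreasing in $n$, and the bound extends to all $n$.
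\end{proof}

In particular, no ordering of the variables gives exact decision diagrams of polynomial size for $Q_n$ in the sense of \cite{Choi}, since such diagrams yield conic quadratic formulations.

\section{Conclusion}\label{sec:concl}

For time-invariant dynamics, efficient optimization and compact convexification of \eqref{eq:P} have the same boundary, assuming $\mathrm P\ne\mathrm{NP}$. Both are available exactly when an idle period followed by an active one can erase the past, and the rank test \eqref{eq:rank} detects this. For the double integrator, no compact convexification exists even with constant weights.

Two limits of these results should be noted. The reduction in Theorem~\ref{thm:hard} uses numbers encoded in binary, so it does not exclude pseudopolynomial algorithms or additive approximations. Theorem~\ref{thm:trend} bounds the size of formulations, and does not settle the running time of the equally spaced problem raised in \cite{CPOP}.

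\appendix
\section{Proof of Proposition~\ref{prop:ties}}\label{app}

Let $W$ be the set of all window knots. Put $u_j=1$ for odd $j$, $u_j=4$ for $j\equiv2\pmod4$, and $u_j=0$ for $j\equiv0\pmod 4$. For a knot $\kappa$ in the window of $j$, put $u_\kappa=u_j$. Let
\[
\beta(t)=\sum_{j=1}^{4k-1}u_j(t-j)_+ .
\]
There is an absolute constant $c_0>0$ such that $\|f-\beta\|^2\ge c_0$ whenever $f$ is affine on $[j-\frac12,j+\frac12]$ for some $j$ with $u_j\neq0$.

\paragraph{Step 1: the effect of moving knots.}
Call a support \emph{regular} if it consists of the fixed knots and one knot $j+\delta_j$ from each window. Put $\delta_j=0$ when $4$ divides $j$, and $v_j=u_j\delta_j$.

For $1\le j\le4k-1$, let $\psi_j$ go linearly from $1$ to $-2$ on $(j-1,j)$, go linearly from $2$ to $-1$ on $(j,j+1)$, and vanish elsewhere. Let $T$ be the tridiagonal matrix of order $4k-1$ with rows $(1,4,1)$. Direct integration over $[0,4k]$ shows three things:
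\begin{itemize}
\item each $\psi_j$ is orthogonal to all continuous linear splines with integer knots;
\item the jumps of $\psi_j$ at the interior integers form column $j$ of $T$;
\item the Gram matrix of the $\psi_j$ is $T/2$.
\end{itemize}
Put $\psi=\sum_j(T^{-1}v)_j\psi_j$. Then $\sigma=\sum_jv_j\mathbf 1_{\{t>j\}}-\psi$ is a continuous spline with integer knots and values $\mathcal O(\varepsilon)$. Let $\sigma^\delta$ be the spline with the same nodal values at the shifted knots. Define
\[
f^\delta=\sum_ju_j(t-j-\delta_j)_++\sigma^\delta .
\]
This function has its knots in the given support, and its slope changes at the window knots are $u_j+\mathcal O(\varepsilon)$. Moreover,
\begin{equation}\label{eq:res}
\beta-f^\delta=\psi+E+\mathcal O(\varepsilon^2)
\end{equation}
uniformly on the grid, where $E=\mathcal O(\varepsilon)$ is supported on the intervals $[j,j+\varepsilon]$ with $j\in\Z$.

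The weighted sum $\eta\sum_t|E(t)|$ is $\mathcal O(\varepsilon^2)$. Moving the knots changes a hat function by $\mathcal O(\varepsilon)$. For the piecewise polynomials involved, grid sums differ from integrals by $\mathcal O(\eta)$ times their size. Thus \eqref{eq:res} gives
\begin{equation}\label{eq:est}
\|\beta-f^\delta\|^2=\tfrac12v^\top T^{-1}v+\mathcal O(\varepsilon^3),\qquad
|\langle\beta-f^\delta,h\rangle|=\mathcal O(\varepsilon^2)\|h\|
\end{equation}
for every $h$ with knots in the same support.

\paragraph{Step 2: exact ties.}
Consider a reference function $r$ and functions $f^{\bi}$ with knots in $S(\bi)$ and coefficients $x^{\bi}$. Call them \emph{compatible} if each residual $f^{\bi}-r$ vanishes at the multiples of $4$, and its restriction to $I_g$ depends only on $i_g$ and is orthogonal to the affine functions on $I_g$. Compatibility implies (iii). It also implies that the numbers
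\[
Y_\kappa=\langle f^{\bi}-r,(t-\kappa)_+\rangle,\qquad
m_{g,i_g}=\|(f^{\bi}-r)\mathbf 1_{I_g}\|^2-2\sum_{\kappa\in S(\bi)\cap W\cap I_g}Y_\kappa(x^{\bi}_\kappa-u_\kappa)
\]
depend only on their subscripts, where $\kappa\in S(\bi)\cap W$. Let $W'$ be the set of knots that are neither fixed nor in $W$. Define
\begin{multline}\label{eq:F0}
F_0=\|f-r\|^2-2\sum_{\kappa\in W}Y_\kappa(x_\kappa-u_\kappa z_\kappa)-\sum_{g,i}m_{g,i}\,z_{4g-2+i\eta}\\
+\frac{c_0}{12k}\Big(\sum_{\kappa\in W}z_\kappa-3k\Big)+c_0\sum_{\kappa\in W'}z_\kappa,
\end{multline}
with $\|f\|^2$ replaced by $\tau$. On $S(\bi)$, the function $f^{\bi}$ satisfies the normal equations and has value zero. So (i) holds for every compatible family.

We now choose $r=\beta$. For the support $S(\bi)$ we have $\psi=\sum_gi_g\eta\,\psi_{4g-2}$. By construction, $f^\delta-\beta$ then vanishes at the multiples of $4$, and its restriction to $I_g$ depends only on $i_g$. By \eqref{eq:res}, its inner products on $I_g$ with $1$ and $t$ are $\mathcal O(\varepsilon^2)$.

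Let $\mathcal H_{g,i}$ be the span of the three hat functions at the knots $j+i\eta$ inside $I_g$. These two inner products map $\mathcal H_{g,i}$ onto $\R^2$, with a bounded right inverse. So a correction of size $\mathcal O(\varepsilon^2)$ from each $\mathcal H_{g,i_g}$ turns $f^\delta$ into a compatible family $f^{\bi}$. By \eqref{eq:res} and \eqref{eq:est},
\begin{equation}\label{eq:Ym}
Y_\kappa=\mathcal O(\varepsilon^2),\qquad m_{g,i}=2(i\eta)^2+\mathcal O(\varepsilon^3).
\end{equation}

\paragraph{Step 3: the other supports.}
First take a regular support that is not of the form $S(\bi)$. Write $f=f^\delta+h$. By \eqref{eq:est} and \eqref{eq:Ym},
\[
F_0\ge\tfrac12v^\top T^{-1}v-\tfrac18\sum_gv_{4g-2}^2+\|h\|^2-\mathcal O(\varepsilon^2)\|h\|-\mathcal O(\varepsilon^3).
\]
Let $v'=\sum_g\delta_{4g-2}\,T_{4g-2}$, where $T_j$ is column $j$ of $T$. The first two terms equal $\frac12(v-v')^\top T^{-1}(v-v')$. Some entry of $v-v'$ is a nonzero multiple of $\eta$, and $T\preceq6I$. Therefore $F_0\ge\eta^2/12-\mathcal O(K^3\eta^3)>0$.

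For the remaining supports, note that $x_\kappa$ is a second difference of $f$ divided by $\eta$ when $\kappa\in W$. Hence $|x_\kappa|\le4\eta^{-3/2}\|f\|$, and
\[
\Big|\sum_{\kappa\in W}Y_\kappa x_\kappa\Big|=\mathcal O(K^3\eta^{1/2})\|f\|=o(1)\|f\| .
\]
It follows that, on every support,
\[
F_0\ge\tfrac12\|f-\beta\|^2+\frac{c_0}{12k}\Big(\sum_{\kappa\in W}z_\kappa-3k\Big)+c_0\sum_{\kappa\in W'}z_\kappa-o(1).
\]
If the support meets $W'$, this is at least $3c_0/4-o(1)$. Otherwise, if some window is empty, it is at least $c_0/2-c_0/4-o(1)$. If neither happens and the support is not regular, it has more than $3k$ window knots, and the bound is at least $c_0/(12k)-o(1)$. This proves (ii).

\paragraph{Step 4: genericity.}
Fix a large $K$. Let $\mathcal Z$ be the linear space of families
\[
\Delta^{\bi}=\Delta_0+\sum_gh_{g,i_g},
\]
where $\Delta_0$ has only fixed knots, $h_{g,i}\in\mathcal H_{g,i}$, and the inner products of $h_{g,i}$ with $1$ and $t$ do not depend on $i$. For $\Delta\in\mathcal Z$, the reference $\beta+\Delta^{(1,\dots,1)}$ and the functions $f^{\bi}+\Delta^{\bi}$ are again compatible. So (i) and (iii) hold for them.

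The function \eqref{eq:F0} depends continuously on $\Delta$, and there are finitely many supports. So (ii) persists for small $\Delta$. For each $\bi$, the map $\Delta\mapsto\Delta^{\bi}$ is onto $\mathcal X_{S(\bi)}$, because the two inner products map every $\mathcal H_{g,i}$ onto $\R^2$. Hence the families $\Delta$ with $f^{\bi}+\Delta^{\bi}\in O_{S(\bi)}$ for all $\bi$ form a dense open subset of $\mathcal Z$. Any sufficiently small member of it completes the proof. \qed

\end{document}
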